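\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{Character Tables and Hall Normalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a group $A$ acts coprimely on a finite solvable group $G$, we prove that the character table of $GA$ determines which characters have a linear Glauberman--Isaacs correspondent. We also show that the table of a solvable group determines the order of the abelianization of every Hall normalizer and, under a hypothesis on $r$-lengths, the orders of the Hall normalizers and of the Carter subgroups.
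\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $A$ act coprimely on a finite group $G$, and let $C=\cent GA$. The Glauberman--Isaacs correspondence is a canonical bijection $\chi\mapsto\chi^*$ from the set $\Irr_A(G)$ of $A$-invariant irreducible characters of $G$ onto $\Irr(C)$. Can the characters with $\chi^*(1)=1$ be recognized in the character table of the semidirect product $GA$?

The answer is yes if $A$ is cyclic or a $p$-group, by Glauberman's value formula and his congruence (Theorems 13.6 and 13.14 of \cite{I1}), together with Burnside's theorem on zeros. For arbitrary $A$, G.~Navarro proposed a test: he asked whether $\chi^*$ is linear exactly when $\chi$ has no zero on $C$ (Problem 6.3 of \cite{N2}; see also Problem 21.100 of \cite{K}). For solvable $G$, I.~M.~Isaacs \cite{I3} described these characters by means of $A$-composition series, which the table does not display. Recently E.~Hou \cite{H} showed that Navarro's condition is not necessary, and that it is sufficient when $G$ is nilpotent. We shall see that for solvable $G$ it is not sufficient either. As far as we know, it was open whether any test of this kind exists.

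Our main result provides one for every solvable $G$ and every $A$. If $K\nor G$ and $\chi,\psi\in\Irr(G)$, we write $\chi\sim_K\psi$ if
$$\chi(x)/\chi(1)=\psi(x)/\psi(1)\qquad\text{for all }x\in K.$$
Suppose that we are given normal subgroups $G_0\le\dots\le G_n$ of $G$ and a set $X\subseteq\Irr(G)$. For $\chi\in X$ and $0\le i<n$, the {\bf branching number} $b_i(\chi)$ is the number of $\sim_{G_{i+1}}$-classes into which the $\sim_{G_i}$-class of $\chi$ in $X$ splits.

\begin{thmA}
Suppose that $A$ acts coprimely on a solvable group $G$, and let $C=\cent GA$. Let $1=G_0\le\dots\le G_n=G$ be $A$-invariant normal subgroups of $G$ with abelian factors, and form the branching numbers in $X=\Irr_A(G)$. If $\chi\in X$, then $\chi^*$ is linear if and only if
$$b_i(\chi)=b_i(1_G)\qquad\text{for }0\le i<n.$$
Hence the character table of $GA$ determines the characters with linear correspondent, and the isomorphism type of $C/C'$.
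\end{thmA}

Here $G$ is regarded as a given union of classes of $GA$. Character tables never include power maps in this paper.

\medskip
Since $\norm{GA}A=C\times A$, Theorem A is a statement about the normalizer of a Hall subgroup. A well-known question of Navarro \cite{N1} asks whether the character table of a group $G$ determines $|\norm GP|$, where $P$ is a Sylow $p$-subgroup. For solvable $G$, Isaacs and Navarro \cite{IN} obtained the prime divisors of this number. For $p$-solvable $G$, Navarro and N.~Rizo \cite{NR} obtained the number itself if $P$ is abelian or has exponent $p$, or if the $p$-power map is also given (see also \cite{S}). The next two theorems put no condition on $P$, and they hold for any set of primes $\pi$.

\begin{thmB}
Let $G$ be solvable, let $H$ be a Hall $\pi$-subgroup of $G$, and let $N=\norm GH$. Then the character table of $G$ determines $|N:N'|$.
\end{thmB}

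A {\bf Carter subgroup} is a self-normalizing nilpotent subgroup. If $C$ is a Carter subgroup of a solvable group, then $|C:C'|$ is the number of its head characters \cite{I3}. Navarro proposed a nonvanishing test for these characters as well (Problem 6.7 of \cite{N2}), and it is also refuted in \cite{H}. Recall that a solvable group $G$ has {\bf $r$-length at most $1$} if $G/\oh{r'}G$ has a normal Sylow $r$-subgroup.

\begin{thmC}
Let $G$ be solvable.
\begin{enumerate}[(a)]
\item Let $H$ be a Hall $\pi$-subgroup of $G$. Suppose that $G$ has $r$-length at most $1$ for every prime $r\notin\pi$ dividing $|\norm GH|$. Then the character table of $G$ determines $|\norm GH|$.
\item Suppose that $G$ has $r$-length at most $1$ for every prime $r$, and let $C$ be a Carter subgroup of $G$. Then the character table of $G$ determines $|C|$ and $|C:C'|$.
\end{enumerate}
\end{thmC}

For instance, part (a) applies if the Sylow $r$-subgroups of $G$ are abelian for all $r\notin\pi$. It also applies if $G$ has a normal $\pi$-complement which is metanilpotent or has a Sylow tower.

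\medskip
The proofs of Theorems B and C(b) use arguments from the paper of Navarro and B.~Sambale on nilpotent weights \cite{NS}. They count characters by passing to inertia groups. There the conjugacy of Carter subgroups makes the count local, and the Dade--Puig theorem carries it across the Glauberman correspondence. We use their Carter subgroup argument to count fixed points (Lemma \ref{carter}). We also run their induction along a whole normal series, so that it transfers branching numbers from $G$ to $\norm GH$ (Theorem \ref{mckay}). The new ingredients are that branching numbers detect linear characters (Lemma \ref{branch}), and that certain inertia groups can be measured in the table (Theorem \ref{inertia}).

Theorem C is only a partial answer to the question in \cite{N1}. We have not been able to remove its hypothesis on $r$-lengths, which we need in order to extend characters to their inertia groups. We also do not know whether the last assertion of Theorem A holds for nonsolvable $G$.

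\medskip
Section 2 collects the results that we quote, and Section 3 contains lemmas on Clifford theory and Carter subgroups. Theorems A, B and C are proved in Section 4. Section 5 gives the example announced above.

\section{Review of coprime action and Carter subgroups}

All groups are finite, and our notation follows \cite{I1}. Two groups $G$ and $\tilde G$ have the same character table if there are bijections between their classes and between their irreducible characters that preserve all values. We then mark corresponding objects with a tilde. The normal subgroups of $G$ and $\tilde G$ correspond, with their orders and inclusions, and corresponding quotients have the same table. Hence solvability, chief series and $r$-lengths are determined by the table, and so are the relations $\sim_K$. By Clifford's theorem, $\chi\sim_K\psi$ if and only if $\chi_K$ and $\psi_K$ have a common irreducible constituent.

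\begin{thm}[Glauberman, Isaacs]\label{gi}
Let $A$ act coprimely on $G$, and let $C=\cent GA$. There is a canonical bijection $\Irr_A(G)\to\Irr(C)$, $\chi\mapsto\chi^*$, with the following properties.
\begin{enumerate}[(a)]
\item $\chi^*$ is a constituent of $\chi_C$. The bijection commutes with Galois automorphisms, and with the automorphisms of $GA$ that normalize $A$.
\item Let $K\nor G$ be $A$-invariant and let $\chi\in\Irr_A(G)$. Then $\chi_K$ has an $A$-invariant irreducible constituent. A character $\theta\in\Irr_A(K)$ lies under $\chi$ if and only if $\theta^*$ lies under $\chi^*$.
\end{enumerate}
\end{thm}

\begin{proof}
For the bijection and (a), see Chapter 13 of \cite{I1}, \cite{I2} and \cite{W1}. The first claim in (b) is Theorem 13.27 of \cite{I1}, and the ``only if'' part is Lemma 7.2(a) of \cite{I3}. Conversely, let $\theta^*$ lie under $\chi^*$, and choose $\theta_0\in\Irr_A(K)$ under $\chi$. Then $\theta^*=(\theta_0^*)^c=(\theta_0^c)^*$ for some $c\in C$, so $\theta=\theta_0^c$ lies under $\chi$.
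\end{proof}

We use character triple isomorphisms as in Definition 11.23 of \cite{I1}. They preserve inner products and ratios of degrees. They commute with restriction, and with multiplication by characters of the factor groups. In particular, they preserve the relations $\sim_K$.

\begin{thm}[Dade, Puig]\label{dp}
Let $L$ be a normal $\pi'$-subgroup of $G$, and let $H$ be a solvable $\pi$-subgroup with $LH\nor G$. Suppose that $\tau\in\Irr(L)$ is $G$-invariant. Then the character triples $(G,L,\tau)$ and $(\norm GH,\cent LH,\tau^*)$ are isomorphic, via the natural isomorphism $G/L\cong\norm GH/\cent LH$.
\end{thm}

\begin{proof}
This is Theorem 6.5 of \cite{T}, in the form used to prove Theorem 4.1 of \cite{NS}.
\end{proof}

\begin{thm}[Hall, Carter]\label{hc}
Let $G$ be solvable, let $K\nor G$, and let $H$ be a Hall $\pi$-subgroup of $G$.
\begin{enumerate}[(a)]
\item $\norm{G/K}{HK/K}=\norm GHK/K$. If $K$ is a $\pi'$-group, then $\norm KH=\cent KH$.
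\item If $G$ acts transitively on a set $\Omega$, then $H$ has a fixed point if and only if $|\Omega|$ is a $\pi'$-number. In this case $\norm GH$ is transitive on the fixed points of $H$.
\item $G$ has a unique conjugacy class of Carter subgroups, and their images in $G/K$ are Carter subgroups.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (a) and (b) follow from Hall's theorem and the Frattini argument. For (c), see Section 9.5 of \cite{R}.
\end{proof}

For a solvable group $G$, we write $h(G)$ for the order of the normalizer of a Hall $\pi$-subgroup, and $c(G)$ for the order of a Carter subgroup.

\section{Preliminaries}

The first lemma is the reason why Theorems A and B hold.

\begin{lem}\label{branch}
Let $1=G_0\le\dots\le G_n=G$ be normal subgroups of $G$ with abelian factors, and form the branching numbers in $X=\Irr(G)$. For $\chi\in\Irr(G)$, the following are equivalent.
\begin{enumerate}[(a)]
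\item $\chi$ is linear.
\item $b_i(\chi)=b_i(1_G)$ for all $i$.
\item The vector $(b_{n-1}(\chi),\dots,b_0(\chi))$ is lexicographically largest among all such vectors.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i$ and suppose that $\varphi=\chi_{G_{i+1}}$ is irreducible. Let $W=\Irr(G_{i+1}/G_i)$. The irreducible constituents of $\varphi_{G_i}=\chi_{G_i}$ form a $G$-orbit. The irreducible characters of $G_{i+1}$ lying over this orbit are the constituents of
$$(\varphi_{G_i})^{G_{i+1}}=\sum_{\mu\in W}\varphi\mu .$$
So $b_i(\chi)$ is the number of $G$-orbits on $\Delta=\{\varphi\mu\mid\mu\in W\}$. In particular, $b_i(1_G)$ is the number of $G$-orbits on $W$.

Since $\varphi$ is $G$-invariant, $\mu\mapsto\varphi\mu$ is a surjection of $G$-sets $W\to\Delta$. Let $S=\{\mu\in W\mid\varphi\mu=\varphi\}$. By Frobenius reciprocity, $|S|=[\varphi_{G_i},\varphi_{G_i}]$. If $\chi_{G_i}$ is irreducible, then $S=1$, the map is bijective, and $b_i(\chi)=b_i(1_G)$. Otherwise there is some $1\ne\mu\in S$. Then the orbits of $1$ and of $\mu$ are distinct and have the same image, so $b_i(\chi)<b_i(1_G)$.

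Thus (a) implies (b). If $\chi$ is not linear, let $j$ be the largest index such that $\chi_{G_j}$ is reducible. Then $b_i(\chi)=b_i(1_G)$ for $i>j$, and $b_j(\chi)<b_j(1_G)$. The lemma follows.
\end{proof}

\begin{lem}\label{cliff}
Let $K\le L$ be normal subgroups of $G$, let $\theta\in\Irr(K)$, and let $T=G_\theta$. Let $\alpha,\alpha'\in\Irr(T|\theta)$ and $\eta\in\Irr(T\cap L|\theta)$. Then
$$[(\alpha^G)_L,\eta^L]=[\alpha_{T\cap L},\eta],$$
and the stabilizer of $\eta^L$ in $G$ is $T_\eta L$. Moreover, $\alpha^G\sim_L(\alpha')^G$ if and only if $\alpha\sim_{T\cap L}\alpha'$.
\end{lem}

\begin{proof}
The part of $(\alpha^G)_{T\cap L}$ that lies over $\theta$ is $\alpha_{T\cap L}$, so the formula is Frobenius reciprocity. By the Clifford correspondence, $\eta\mapsto\eta^L$ is a $T$-equivariant bijection $\Irr(T\cap L|\theta)\to\Irr(L|\theta)$. If $g\in G$ fixes $\eta^L$, then $\theta^g$ is $L$-conjugate to $\theta$, so $g\in TL$. This gives the stabilizer. Finally, every irreducible constituent of $(\alpha^G)_L$ has a $G$-conjugate over $\theta$, so the last claim follows from the formula.
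\end{proof}

Let $K\nor G$ and $\chi\in\Irr(G)$. We write $I(K,\chi)=G_\theta/K$, where $\theta$ is an irreducible constituent of $\chi_K$. This subgroup of $G/K$ is defined up to conjugacy.

\begin{lem}\label{free}
Let $K\le L$ be normal subgroups of $G$. Suppose that $\chi\in\Irr(G)$ and that $\chi_K$ is multiplicity-free. Let $\theta\in\Irr(K)$ lie under $\chi$, and put $T=G_\theta$ and $U=(T\cap L)/K$.
\begin{enumerate}[(a)]
\item There is a bijection $\Irr(T/K)\to\Irr(G|\theta)$, $\beta\mapsto\chi_\beta$, such that $\chi_\beta(1)=\chi(1)\beta(1)$, and $\chi_\beta\sim_L\chi_{\beta'}$ if and only if $\beta\sim_U\beta'$.
\item $\chi_L$ is multiplicity-free, and $I(L,\chi)=TL/L$.
\item Suppose that $R/K$ is a normal Sylow $r$-subgroup of $G/K$ and that $L/K\le\zent{R/K}$. Let $\mu\in\Irr(U)$, and choose $\beta\in\Irr(T/K|\mu)$ with $\beta(1)_{r'}$ as small as possible. Then $(\chi_\beta)_R$ is multiplicity-free, and $I(R,\chi_\beta)=T_\mu R/R$.
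\end{enumerate}
\end{lem}

\begin{proof}
The Clifford correspondent $\psi\in\Irr(T|\theta)$ of $\chi$ extends $\theta$. Put $\chi_\beta=(\psi\beta)^G$. Then (a) and (b) follow from Gallagher's theorem and Lemma \ref{cliff}.

For (c), let $Q=(T\cap R)/K$. This is a normal Sylow $r$-subgroup of $T/K$, and $U\le\zent Q$. If $\beta\in\Irr(T/K|\mu)$, choose $\eta\in\Irr(Q|\mu)$ under $\beta$, with multiplicity $e$. Since $\eta_U$ is a multiple of $\mu$, we have $T_\eta\le T_\mu$. Also, $e|T:T_\eta|$ divides $|T/K:Q|$, and so
$$\beta(1)_{r'}=e\,|T:T_\eta|\ge|T:T_\mu| .$$
Equality holds if and only if $e=1$ and $T_\eta=T_\mu$.

This bound is attained. By Theorem 13.28 of \cite{I1}, some $\eta\in\Irr(Q|\mu)$ is invariant under a complement to $Q$ in $T_\mu/K$, so that $T_\eta=T_\mu$. This $\eta$ extends to $T_\mu/K$ by Corollary 8.16 of \cite{I1}, and we induce an extension to $T/K$. Hence $e=1$ and $T_\eta=T_\mu$ for our choice of $\beta$. Now apply Lemma \ref{cliff} with $R$ in place of $L$.
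\end{proof}

Part (b) of the next lemma is the argument on Carter subgroups of stabilizers from the proof of Theorem 4.2 of \cite{NS}.

\begin{lem}\label{carter}
Let $G$ be solvable with a normal Sylow $r$-subgroup $Q$, and let $D$ be a Carter subgroup of a Hall $r'$-subgroup of $G$.
\begin{enumerate}[(a)]
\item $\norm GD=\cent QD\times D$, and this is a Carter subgroup of $G$.
\item If $G$ acts on a set, then any two fixed points of $D$ in the same $G$-orbit are conjugate under $\cent QD$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $DQ/Q$ is self-normalizing in $G/Q$, we have $\norm GD=\norm QDD=\cent QD\times D$. This group is nilpotent. It is self-normalizing because $D$ is characteristic in it.

For (b), let $D$ fix $\omega$ and $\omega^g$. Then $S=G_\omega$ contains $D$ and $D^{g^{-1}}$, and both map onto Carter subgroups of $SQ/Q$. So each of them is a Carter subgroup of any Hall $r'$-subgroup of $S$ containing it. By the theorems of Hall and Carter, $D^{g^{-1}}=D^s$ for some $s\in S$. Then $sg\in\norm GD$ and $\omega^g=\omega^{sg}$, and we apply (a).
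\end{proof}

\begin{lem}\label{contain}
Let $1=J_0\le\dots\le J_m=J$ be normal subgroups of $J$ whose factors have prime power order, and let $S\le J$. Then $S$ contains a Carter subgroup of $J$ if and only if
$$c(SJ_i/J_i)=c(J/J_i)\qquad\text{for all }i.$$
\end{lem}

\begin{proof}
The condition is necessary by Theorem \ref{hc}(c). For the converse we use induction on $m$, the case $m=0$ being trivial. Let $M=J_1$, an $r$-group, and let $E$ be a Carter subgroup of $S$. By induction, $SM/M$ contains a Carter subgroup of $J/M$. Since the Carter subgroups of $SM/M$ are conjugate, $EM/M$ is a Carter subgroup of $J/M$.

Now $EM$ has a normal Sylow $r$-subgroup, and the Hall $r'$-subgroup $D$ of $E$ is a nilpotent Hall $r'$-subgroup of $EM$. By Lemma \ref{carter}(a), $F=\norm{EM}D$ is a Carter subgroup of $EM$, and it contains $E$. As $FM=EM$ is self-normalizing in $J$, we see that $F$ is a Carter subgroup of $J$. Finally $|E|=c(S)=c(J)=|F|$, so $F=E\le S$.
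\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem A]
Let $C_i=C\cap G_i$. These are normal subgroups of $C$ with abelian factors. If $\chi,\psi\in\Irr_A(G)$, then Theorem \ref{gi}(b) shows that $\chi\sim_{G_i}\psi$ if and only if $\chi^*\sim_{C_i}\psi^*$. Hence $b_i(\chi)=b_i(\chi^*)$, where the second number is formed in $\Irr(C)$. Since $(1_G)^*=1_C$, the criterion follows from Lemma \ref{branch}.

Now let $\pi$ be the set of primes dividing $|A|$. By Corollaries 8.16 and 11.29 of \cite{I1}, the members of $\Irr_A(G)$ are exactly the restrictions to $G$ of the irreducible characters of $GA$ of $\pi'$-degree. We may take the $G_i$ from a chief series of $GA$ through $G$. Then the numbers $b_i(\chi)$ can be computed from the table of $GA$.

Finally, $\QQ(\chi)=\QQ(\chi^*)$ by Theorem \ref{gi}(a). So for each even $m$, the table gives the number of linear characters $\lambda$ of $C$ with values in the $m$th cyclotomic field, that is, with $\lambda^m=1$. These numbers determine the abelian group $C/C'$.
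\end{proof}

If $Z\nor G$ and $\lambda\in\Irr(Z)$, let $\Irr_{\pi'}(G|\lambda)$ be the set of $\chi\in\Irr(G|\lambda)$ such that $\chi(1)/\lambda(1)$ is a $\pi'$-number. T.~R.~Wolf \cite{W2} proved the $\pi$-version of the McKay equality for $\pi$-separable groups. We need a bijection that respects a normal series, and we obtain it by the induction of \cite{NS}.

\begin{thm}\label{mckay}
Let $G$ be solvable, let $H$ be a Hall $\pi$-subgroup, and let $N=\norm GH$. Let $Z=G_0\le\dots\le G_n=G$ be normal subgroups of $G$ such that each factor is a $\pi$-group or a $\pi'$-group. Let $\lambda\in\Irr(Z)$ be $G$-invariant. Then there is a bijection
$$f:\Irr_{\pi'}(G|\lambda)\to\Irr_{\pi'}(NZ|\lambda)$$
such that, for every $i$, we have $\chi\sim_{G_i}\psi$ if and only if $f(\chi)\sim_{NZ\cap G_i}f(\psi)$.
\end{thm}

\begin{proof}
We call a bijection {\bf compatible} if it respects the intersections with the series in this way. We use induction on $|G:Z|$, and we may assume that $G_1>Z$.

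Let $M=NG_1$, and let $\mathcal A$ be a set of representatives for the $N$-orbits of $H$-invariant characters in $\Irr_{\pi'}(G_1|\lambda)$. By Theorem \ref{hc}(b), every member of $\Irr_{\pi'}(G|\lambda)$ or of $\Irr_{\pi'}(M|\lambda)$ lies over exactly one $\tau\in\mathcal A$. For such a $\tau$, the indices $|G:G_\tau|$ and $|M:M_\tau|$ are $\pi'$-numbers, and $M_\tau=\norm{G_\tau}HG_1$. The inductive hypothesis gives a compatible bijection
$$\Irr_{\pi'}(G_\tau|\tau)\to\Irr_{\pi'}(M_\tau|\tau).$$
By the Clifford correspondence and Lemma \ref{cliff}, these maps combine to a compatible bijection $\Irr_{\pi'}(G|\lambda)\to\Irr_{\pi'}(M|\lambda)$. If $M<G$, we finish by applying induction to $M$. So we assume that $G=NG_1$. If $G_1/Z$ is a $\pi$-group, then $G_1\le HZ$ and $G=NZ$, and we take the identity map. Hence we may assume that $G_1/Z$ is a $\pi'$-group.

By Theorem \ref{hc}(a), the statement depends only on the isomorphism class of the triple $(G,Z,\lambda)$. So by Theorem 11.28 of \cite{I1} we may assume that $Z$ is central. Then $Z\le N$ and $G_1=L\times Y$, where $Y=\oh\pi Z$ and $L$ is a normal $\pi'$-subgroup of $G$. We have $G=NL$ and $LH\nor G$. Put $B=N\cap L=\cent LH$ and $\delta=\lambda_Y$.

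The members of $\mathcal A$ now have the form $\sigma\times\delta$ with $\sigma\in\Irr_H(L)$. By Theorem \ref{gi}, the characters $\sigma^*\times\delta$ represent the $N$-orbits on $\Irr(B\times Y|\lambda)$, and $N_\sigma=N_{\sigma^*}$. It is therefore enough to find, for each $\sigma$, a compatible bijection
$$\Irr_{\pi'}(G|\sigma\times\delta)\to\Irr_{\pi'}(N|\sigma^*\times\delta).$$
Using Lemma \ref{cliff} again, we may assume that $\sigma$ is $G$-invariant.

Let $\chi\mapsto\chi^\dagger$ denote the isomorphism $(G,L,\sigma)\to(N,B,\sigma^*)$ of Theorem \ref{dp}. It preserves the $\pi$-parts of degrees. It is compatible with the $G_i$ for $i\ge1$, because these contain $L$. It remains to adjust it on $Y$.

Let $\hat\sigma$ be the unique extension of $\sigma$ to $LH$ whose determinantal order is a $\pi'$-number. It is $G$-invariant, and its restriction to $L\times Y$ is $\sigma\times1_Y$. We have $\hat\sigma^\dagger=\sigma^*\times\gamma$ for a linear character $\gamma$ of $H$. If $\chi\in\Irr(G|\hat\sigma)$, then $\chi_{LH}$ is a multiple of $\hat\sigma$, so $(\chi^\dagger)_{BH}$ is a multiple of $\sigma^*\times\gamma$. Thus $\gamma$ is $N$-invariant. Since $BH/B$ is a normal Hall subgroup of $N/B$, the character $\gamma$ extends to a linear character $\hat\gamma$ of $N/B$. Now
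$$(\sigma\times\delta)^\dagger=\sigma^*\times\gamma_Y\delta .$$
Multiplication by a linear character preserves every relation $\sim_K$. Hence $\chi\mapsto\chi^\dagger\hat\gamma^{-1}$ is the required bijection.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $1=G_0<\dots<G_n=G$ be a chief series, and let $X$ be the set of irreducible characters of $G$ of $\pi'$-degree. Since $H$ is a normal Hall subgroup of $N$, the irreducible characters of $N$ of $\pi'$-degree are those of $N/H'$. By Theorem \ref{mckay} with $Z=1$, there is a bijection $X\to\Irr(N/H')$ that preserves branching numbers, where $N/H'$ carries the series $(N\cap G_i)H'/H'$. This series has abelian factors. By Lemma \ref{branch}, $|N:N'|$ is the number of $\chi\in X$ for which $(b_{n-1}(\chi),\dots,b_0(\chi))$ is lexicographically largest. This number can be computed from the table.
\end{proof}

For Theorem C, we first check that its hypotheses pass to any group with the same table. For $\pi=\{p\}$, the following lemma is contained in \cite{IN}.

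\begin{lem}\label{primes}
If $G$ is solvable, then its character table determines the prime divisors of $h(G)$.
\end{lem}

\begin{proof}
Let $H$ be a Hall $\pi$-subgroup and let $r\notin\pi$. By Theorem \ref{hc}(a), $r$ divides $h(G)$ if and only if $H$ has a nontrivial fixed point on some chief factor $L/K$ of $r$-power order. Equivalently, some $1\ne\mu\in\Irr(L/K)$ has a $G$-orbit of $\pi'$-length. The length of this orbit is $\sum_\chi\chi(1)^2/|G:L|$, where $\chi$ runs over the $\sim_L$-class $\Irr(G/K|\mu)$.
\end{proof}

The orders in Theorem C are obtained from the case $K=1$ of the next result.

\begin{thm}\label{inertia}
Let $G$ and $\tilde G$ be solvable groups with the same character table. Let $K\nor G$ and $\chi\in\Irr(G)$, and suppose that both $\chi_K$ and $\tilde\chi_{\tilde K}$ are multiplicity-free. Put $I=I(K,\chi)$ and $\tilde I=I(\tilde K,\tilde\chi)$. Then $|I|=|\tilde I|$, and the following hold.
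\begin{enumerate}[(a)]
\item If $G$ satisfies the hypothesis of Theorem C(a) and $|G/K:I|$ is a $\pi'$-number, then $h(I)=h(\tilde I)$.
\item If $G$ satisfies the hypothesis of Theorem C(b), then $c(I)=c(\tilde I)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{free}(a), $|I|=\sum_\xi\xi(1)^2/\chi(1)^2$, where $\xi$ runs over the $\sim_K$-class of $\chi$. Hence $|I|=|\tilde I|$.

We prove (a) and (b) by induction on $|G:K|$, and we may assume that $K<G$. Write $I=T/K$. If $K<M\nor G$, then Lemma \ref{free}(b) lets us apply induction to the pair $(M,\chi)$, for which $I(M,\chi)=TM/M$.

Fix a prime $r$. We show that the two numbers in question have the same $r$-part. In (a) this is clear if $r\in\pi$. It is also clear if $r$ does not divide $h(G)$. Indeed, $I$ contains a Hall $\pi$-subgroup of $G/K$, so $h(I)$ divides $h(G)$, and the same holds in $\tilde G$, where Lemma \ref{primes} applies. So we may assume that $G$ has $r$-length at most $1$, and in (a) that $r\notin\pi$.

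Let $M/K=\oh{r'}{G/K}$. Then $TM/M$ is a quotient of $I$ by an $r'$-subgroup. By Theorem \ref{hc}, $h(I)_r=h(TM/M)_r$ and $c(I)_r=c(TM/M)_r$. If $M>K$, we are done by induction. So we assume that $M=K$. Then $G/K$ has a nontrivial normal Sylow $r$-subgroup $R/K$. Choose a minimal normal subgroup $L/K$ of $G/K$ inside $\zent{R/K}$, and put
$$U=(T\cap L)/K,\qquad Q=(T\cap R)/K .$$
Note that $I/U\cong TL/L$, that $I/Q\cong TR/R$, and that $Q$ centralizes $U$.

By Lemma \ref{free}(a), the $I$-orbits on $\Irr(U)$ correspond to the $\sim_L$-classes inside the $\sim_K$-class of $\chi$. Hence they correspond to the $\tilde I$-orbits on $\Irr(\tilde U)$. Let the orbits of $\mu$ and $\tilde\mu$ correspond. In the $\sim_L$-class belonging to $\mu$, choose $\xi$ with $\xi(1)_{r'}$ minimal. Then $\tilde\xi$ has the same property. By Lemma \ref{free}(c), both $\xi_R$ and $\tilde\xi_{\tilde R}$ are multiplicity-free, and
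\begin{equation}\label{stab}
I(R,\xi)=T_\mu R/R\cong I_\mu/Q,\qquad I(\tilde R,\tilde\xi)\cong\tilde I_{\tilde\mu}/\tilde Q .
\end{equation}
These two groups have the same order, and so do $I/Q$ and $\tilde I/\tilde Q$. Hence corresponding orbits have the same length.

\medskip
(a) Let $P$ be a Hall $\pi$-subgroup of $I$. Then $h(I)=h(I/U)\,|\cent UP|$, and $h(I/U)=h(\tilde I/\tilde U)$ by induction. By coprime action, $|\cent UP|$ is the number of fixed points of $P$ on $\Irr(U)$. By Theorem \ref{hc}(b), only orbits of $\pi'$-length contain such points. If $P$ fixes $\mu$, then the number of fixed points in the orbit of $\mu$ is
$$\frac{|\norm IP|}{|\norm{I_\mu}P|}=\frac{h(I/Q)\,|\cent QP|}{h(I_\mu/Q)\,|\cent QP|}=\frac{h(I/Q)}{h(I_\mu/Q)} .$$
For such an orbit, $|G:T_\mu R|$ is a $\pi'$-number. So induction applies to $(R,\chi)$ and, by \eqref{stab}, to $(R,\xi)$. It shows that the last quotient has the same value in $\tilde G$. Summing over the orbits gives $h(I)=h(\tilde I)$.

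\medskip
(b) Let $D$ be a Carter subgroup of a Hall $r'$-subgroup of $I$. By Lemma \ref{carter}(a), $c(I)=c(I/U)\,|\cent UD|$, and $c(I/U)=c(\tilde I/\tilde U)$ by induction. Again $|\cent UD|$ is the number of fixed points of $D$ on $\Irr(U)$. Since $Q$ acts trivially on $\Irr(U)$, each $I$-orbit contains at most one of them, by Lemma \ref{carter}(b). The orbit of $\mu$ contains one exactly when $T_\mu R/R$ contains a Carter subgroup of $TR/R$.

Let $R=M_0<\dots<M_m=G$ be part of a chief series of $G$. Intersect it with $TR$ and apply Lemma \ref{contain}. By Lemma \ref{free}(b) and \eqref{stab}, the last condition becomes
$$c(I(M_i,\xi))=c(I(M_i,\chi))\qquad\text{for all }i.$$
By induction, this holds in $G$ if and only if it holds in $\tilde G$. Therefore $c(I)=c(\tilde I)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Theorem \ref{inertia} with $K=1$ and $\chi=1_G$ gives (a), and the claim on $|C|$ in (b).

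It remains to determine $|C:C'|_r$ for each prime $r$. This number does not change when we pass to $G/\oh{r'}G$. So we may assume that $G$ has a normal Sylow $r$-subgroup $R$. By Lemma \ref{carter}(a), we may take $C=\cent RD\times D$, where $D$ is a Carter subgroup of a Hall $r'$-subgroup. Then $|C:C'|_r$ is the number of linear characters of $\cent RD$.

Every $\varphi\in\Irr(R)$ extends to $G_\varphi$. Hence a character $\chi$ of least degree in $\Irr(G|\varphi)$ is multiplicity-free on $R$, and the same is true in any group with the same table. Now $\varphi$ has a $D$-invariant conjugate if and only if $I(R,\chi)$ contains a Carter subgroup of $G/R$. By Lemmas \ref{contain} and \ref{free}(b) and Theorem \ref{inertia}(b), this can be decided from the table. So the table determines which $\sim_R$-classes of $\Irr(G)$ lie over members of $\Irr_D(R)$. By Lemma \ref{carter}(b), each of these classes lies over exactly one member.

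Let $1=R_0<\dots<R_n=R$ be part of a chief series of $G$. Let $\chi,\chi'\in\Irr(G)$ lie over $\varphi,\varphi'\in\Irr_D(R)$, respectively. We claim that $\chi\sim_{R_i}\chi'$ if and only if $\varphi\sim_{R_i}\varphi'$. To see this, choose $D$-invariant characters of $R_i$ under $\varphi$ and under $\varphi'$. By Lemma \ref{carter}(b), they are $G$-conjugate if and only if they are $R$-conjugate, which proves the claim.

Thus the branching numbers of $\Irr_D(R)$ can be computed from the table of $G$. Theorem A, applied to the action of $D$ on $R$, now gives the number of linear characters of $\cent RD$.
\end{proof}

\section{A nonvanishing character}

Hou \cite{H} proved that if $G$ is nilpotent and $\chi\in\Irr_A(G)$ has no zero on $\cent GA$, then $\chi^*$ is linear. This does not extend to solvable groups, even when $A$ has prime order.

\begin{thm}
There are a solvable group $G$, a group $A$ of order $3$ acting coprimely on $G$, and a character $\chi\in\Irr_A(G)$ such that $\chi$ has no zero on $\cent GA$ and $\chi^*(1)>1$.
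\end{thm}

\begin{proof}
Let $E$ be the additive group of $\FF_8$, let $J=E\rtimes\FF_8^\times$, and let $A$ be the Galois group of $\FF_8$ over $\FF_2$. The kernel $T\le E$ of the trace map is $A$-invariant and has order $4$. So $JA$ acts on the set $\Omega$ of the $14$ cosets of $T$ in $J$. Let $V$ be the group of functions $\Omega\to\FF_5$, and let $G=V\rtimes J$. Then $A$ acts coprimely on $G$.

Let $\zeta$ be a primitive fifth root of unity, and define $\lambda\in\Irr_A(V)$ by $\lambda(v)=\zeta^{v(\omega_0)}$, where $\omega_0=T\in\Omega$. The stabilizer of $\lambda$ in $G$ is $VT$. Extend $\lambda$ trivially over $T$ and induce to $G$. We obtain $\chi\in\Irr_A(G)$ with
$$\chi(vj)=\sum_{\omega\in\Omega,\ \omega^j=\omega}\zeta^{v(\omega)}\qquad(v\in V,\ j\in J).$$

We have $C=\cent GA=\cent VA\langle t\rangle$, where $t\in E$ is the element $1$ of $\FF_8$. The seven involutions of $E$ are conjugate in $J$, and three of them lie in $T$. Hence $t$ has $8\cdot3/4=6$ fixed points on $\Omega$. So every value of $\chi$ on $C$ is congruent to $14$ or to $6$ modulo $1-\zeta$. Since $5$ divides neither number, $\chi$ has no zero on $C$.

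On the other hand, $t$ has trace $1$, so $t\notin T$ and $\lambda^t\ne\lambda$. By Theorem \ref{gi}, $\chi^*$ lies over the two distinct characters $\lambda^*$ and $(\lambda^*)^t$. Thus $\chi^*(1)>1$.
\end{proof}

The test of Theorem A does detect this character. For the series $1<V<VE<G$, we have $b_1(\chi)=1$ and $b_1(1_G)=2$.

\begin{thebibliography}{NS}

\bibitem[H]{H} E. Hou, \emph{Character nonvanishing under coprime actions}, preprint (2026), arXiv:2609.16227.

\bibitem[I1]{I1} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem[I2]{I2} I. M. Isaacs, \emph{Characters of solvable and symplectic groups}, Amer. J. Math. \textbf{95} (1973), 594--635.

\bibitem[I3]{I3} I. M. Isaacs, \emph{Carter subgroups, characters and composition series}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 470--498.

\bibitem[IN]{IN} I. M. Isaacs, G. Navarro, \emph{Character tables and Sylow normalization}, Arch. Math. \textbf{78} (2002), 430--434.

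\bibitem[K]{K} E. I. Khukhro, V. D. Mazurov (eds.), \emph{Unsolved Problems in Group Theory: The Kourovka Notebook}, No. 21, Novosibirsk, 2026.

\bibitem[N1]{N1} G. Navarro, \emph{Problems on characters and Sylow subgroups}, in: Finite Groups 2003, de Gruyter, Berlin, 2004, 275--281.

\bibitem[N2]{N2} G. Navarro, \emph{Problems on characters: solvable groups}, Publ. Mat. \textbf{67} (2023), 173--198.

\bibitem[NR]{NR} G. Navarro, N. Rizo, \emph{A Brauer--Wielandt formula (with an application to character tables)}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4199--4204.

\bibitem[NS]{NS} G. Navarro, B. Sambale, \emph{Weights and nilpotent subgroups}, Int. Math. Res. Not. \textbf{2021} (2021), 2526--2538; arXiv:1812.06472.

\bibitem[R]{R} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem[S]{S} B. Sambale, \emph{On a fixed point formula of Navarro--Rizo}, arXiv:2401.05289.

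\bibitem[T]{T} A. Turull, \emph{Above the Glauberman correspondence}, Adv. Math. \textbf{217} (2008), 2170--2205.

\bibitem[W1]{W1} T. R. Wolf, \emph{Character correspondences in solvable groups}, Illinois J. Math. \textbf{22} (1978), 327--340.

\bibitem[W2]{W2} T. R. Wolf, \emph{Variations on McKay's character degree conjecture}, J. Algebra \textbf{135} (1990), 123--138.

\end{thebibliography}

\end{document}
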